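\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\bB{\mathbf B}
\def\bL{\mathbf L}
\def\bA{\mathbf A}
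\def\eps{\varepsilon}
\def\dd{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Curvature in nonlinear Brascamp--Lieb inequalities]{Curvature and sharp constants\\ in nonlinear Brascamp--Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact second-order term in the nonlinear Brascamp--Lieb inequality for simple data. It is an explicit scalar curvature, and it decides, borderline cases aside, whether the linear constant survives without loss. By the same method we show that a lower bound on Ricci curvature is equivalent to the local validity of Shannon's entropy power inequality, and of the sharp Young inequality, with addition replaced by geodesic interpolation.
\end{abstract}
\maketitle

\section{Introduction}

Let $L_j:\R^d\to\R^{d_j}$, $1\le j\le m$, be linear surjections. Throughout, $1<p_j<\infty$ and $q_j=1/p_j$. The \textit{Brascamp--Lieb constant} $\BL(\bL)$ is the best constant in
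\[
\int_{\R^d}\prod_j f_j(L_jx)\,\dd x\le \BL(\bL)\prod_j\|f_j\|_{p_j},\qquad f_j\ge0 .
\]
The datum is \textit{simple} if $\sum_jq_jd_j=d$ and $\dim V<\sum_jq_j\dim L_jV$ for every nonzero proper subspace $V$. It is \textit{geometric} if the $L_j$ are orthogonal projections $P_j$ onto subspaces $H_j\subset\R^d$ with $\sum_jq_jP_j=I$. Geometric data have constant $1$. Every extremizable datum, and in particular every simple one, is made geometric by linear changes of variables \cite{BCCT}.

Bennett and Christ \cite{BC} proved that near-extremizers are nearly Gaussian when all $p_j<2$. Ammari \cite{A} and Ammari--Figalli \cite{AF} have since characterized the data with this property, answering a question of Bennett and Tao \cite{BT}. For the Sobolev and isoperimetric inequalities, a principal use of such Euclidean rigidity is to determine how sharp constants respond to curvature \cite{Au,Dr}. The aim of this paper is to do the same for Brascamp--Lieb inequalities.

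Our starting point is the theorem of Bennett, Bez, Buschenhenke, Cowling and Flock \cite[Theorem 1.1]{BBBCF}: if the $B_j$ are $C^2$ submersions near $x_0$, then for each $\eps>0$ there is a neighbourhood $\Omega$ of $x_0$ such that
\begin{equation}\label{NBL}
\int_\Omega\prod_jf_j(B_jx)\,\dd x\le(1+\eps)\BL(\dd\bB(x_0))\prod_j\|f_j\|_{p_j}.
\end{equation}
The effect of curvature is hidden in the $\eps$. It is best described in terms of entropy.

\begin{notation}
All maps and metrics are smooth. We write $h(X)$ for differential entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\Var X=\tr\Cov X$. A random vector is \textit{admissible} if it has a compactly supported density with finite entropy. Admissibility is preserved by submersions, and by conditioning on events of positive probability. For admissible $X$ put
\[
\F(X)=h(X)-\sum_jq_jh(B_jX)-\E\log\BL(\dd\bB(X)).
\]
In all cases below, $x\mapsto\BL(\dd\bB(x))$ is finite and smooth. The functional $\F$ is unchanged by changes of coordinates, or of volume forms, in the domain and in the targets.
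\end{notation}

Let $w$ be a smooth positive weight, $\Omega$ a closed ball, and $C(w,\Omega)$ the best constant in
\[
\int_\Omega w\prod_jf_j\circ B_j\le C(w,\Omega)\prod_j\|f_j\|_{p_j}.
\]
The duality of Carlen and Cordero-Erausquin \cite{CC}, a consequence of the Gibbs variational principle, states that
\begin{equation}\label{dual}
\log C(w,\Omega)=\sup_X\big[\F(X)+\E u(X)\big],\qquad u=\log\big(w\BL(\dd\bB)\big),
\end{equation}
the supremum being over admissible $X$ with values in $\Omega$. Thus $\F$ itself corresponds to the invariant weight $w=1/\BL(\dd\bB)$, used for instance in \cite{Du}, and \eqref{NBL} says that
\begin{equation}\label{small}
\text{for each $\eps>0$, each point has a neighbourhood on which $\F\le\eps$.}
\end{equation}

We identify a symmetric bilinear map $T:\R^d\times\R^d\to\R^d$ with the family of symmetric matrices $T[e]$ given by $\ip{T[e]v}{v}=\ip{e}{T(v,v)}$. Norms and inner products of tensors are Hilbert--Schmidt.

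\begin{definition}[Brascamp--Lieb curvature]
Let $d\ge2$ and let $\dd\bB(x_0)$ be simple. Coordinates in the domain and targets are \textit{normal} at $x_0$ if $x_0=0$ and
\[
B_j(x)=P_jx+\tfrac12Q_j(x,x)+O(|x|^3)\in H_j ,
\]
where $(P_j)$ is geometric and, for all $x$,
\begin{equation}\label{normal}
Q_j(P_jx,P_jx)=0\quad(1\le j\le m),\qquad \sum_jq_j\ip{x}{Q_j(x,x)}=0 .
\end{equation}
Define tensors $a_j$ and $W$, and an operator $\cL$ on symmetric matrices, by
\[
\ip{a_j[e]v}{v}=\ip{P_jv}{Q_j(e,P_jv)},\qquad W=\sum_jq_j(Q_j+2a_j),\qquad \cL U=U-\sum_jq_jP_jUP_j .
\]
The \textit{curvature} of $\bB$ at $x_0$ is
\begin{equation}\label{S}
S=\frac14\sum_jq_j\big(|Q_j|^2-4|a_j|^2\big)-\frac14\ip{W}{\cL^{-1}W},
\end{equation}
where $\cL^{-1}$ is applied to each $W[e]$.
\end{definition}

Lemma \ref{lem:normal} shows that normal coordinates exist, that each $W[e]$ is traceless, and that $\cL$ is invertible on traceless matrices.

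\begin{theorem}[The sharp second-order inequality]\label{thm:main}
Let $d\ge2$, let $\dd\bB(x_0)$ be simple, and use normal coordinates at $x_0$. Let $A$ be a symmetric matrix. If $\tr A>S$ then $x_0$ has a neighbourhood $\Omega$ such that
\begin{equation}\label{main}
\F(X)\le\tr(A\Cov X)
\end{equation}
for all admissible $X$ with values in $\Omega$. If $\tr A<S$ then there is no such neighbourhood.
\end{theorem}

The law of $X$ is not assumed to be regular, and its variance may be arbitrarily small compared with the size of $\Omega$.

\begin{corollary}[Removal of the loss]\label{cor:main}
In the same setting, let $w$ and $u$ be as in \eqref{dual}.
\begin{enumerate}
\item If $u$ has a local maximum at $x_0$ and $S+\frac12\Delta u(x_0)<0$, then $C(w,\Omega)=w(x_0)\BL(\dd\bB(x_0))$ for all small balls $\Omega$ about $x_0$.
\item If $u$ has no local maximum at $x_0$, or if $S+\frac12\Delta u(x_0)>0$, then $C(w,\Omega)>w(x_0)\BL(\dd\bB(x_0))$ for all such balls.
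\end{enumerate}
\end{corollary}

The case $w=1$ says when \eqref{NBL} holds with $\eps=0$. For the invariant weight, the local constant is exactly $1$ if $S<0$ and exceeds $1$ if $S>0$. Both signs occur; see Remark \ref{rem:example}.

Our second theorem concerns Young's inequality, whose datum on $\R^n\times\R^n$ is not simple for $n\ge2$. Let $M$ be an $n$-dimensional Riemannian manifold. For nearby $x,y\in M$, let $z_t(x,y)$, $0\le t\le1$, be the minimizing geodesic from $x$ to $y$. Entropies and norms on $M$ refer to Riemannian volume. Write $N(X)=e^{2h(X)/n}$ and $\bA_p=(p^{1/p}/p'^{1/p'})^{1/2}$.

\begin{theorem}[Entropy power, convolution and Ricci curvature]\label{thm:ricci}
Let $K\in\R$. The following are equivalent.
\begin{enumerate}
\item $\Ric\ge K$.
\item For every $k<K$, each point of $M$ has a neighbourhood $\Omega$ such that
\begin{equation}\label{EPI}
N\big(z_t(X,Y)\big)\ge(1-t)^2e^{t(2-t)kD/(3n)}N(X)+t^2e^{(1-t^2)kD/(3n)}N(Y)
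\end{equation}
for all $t\in(0,1)$ and all independent admissible $X,Y$ in $\Omega$. Here $D=\E\dist(X,Y)^2$.
\item For some, or equivalently for every, choice of $t\in(0,1)$ and of exponents with $q_1+q_2+q_3=2$, and for every $k<K$, each point has a neighbourhood $\Omega$ such that
\begin{equation}\label{Young}
\iint_{\Omega\times\Omega}f_1(x)f_2(y)f_3(z_t(x,y))\,e^{\lambda k\dist(x,y)^2}\,\dd x\,\dd y
\le\frac{(\bA_{p_1}\bA_{p_2}\bA_{p_3})^n}{(1-t)^{n/p_1'}\,t^{n/p_2'}}\prod_{j=1}^3\|f_j\|_{p_j}
\end{equation}
for all $f_j\ge0$. Here $6\lambda=t(2-t)/p_1'+(1-t^2)/p_2'$.
\end{enumerate}
\end{theorem}

For $M=\R^n$ and $k=0$, \eqref{EPI} is the Shannon--Stam inequality \cite{St}, and \eqref{Young} is the sharp Young inequality of Beckner and Brascamp--Lieb \cite{Be,BL}. So both hold locally, with their Euclidean constants, wherever $\Ric>0$. Conditioning on $X$ or on $Y$ gives only the larger of the two terms in \eqref{EPI}; the point is that they may be added.

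\begin{remark}
The Pr\'ekopa--Leindler inequality was extended to manifolds in \cite{CMS}. Ricci bounds are characterized by displacement convexity of entropy \cite{RS} and by the Brunn--Minkowski inequality \cite{MPR}. These results rest on coupling $X$ and $Y$ by optimal transport, whereas in \eqref{EPI} they are independent. The entropy power inequalities on manifolds in \cite{LL} concern concavity along the heat flow, and are of a different kind. On groups the sharp Young constant is known \cite{WY}, and near-extremizers on Heisenberg groups are described in \cite{C,O}. Geodesic interpolation has no such algebraic structure in general.
\end{remark}

\begin{remark}
Our results are local, and leave open the borderline cases $\tr A=S$ and $k=K$. In particular we do not know whether \eqref{EPI} with $k=0$ holds globally on every complete manifold with $\Ric\ge0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

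The nonlinear form is not a small perturbation of the linear one in operator norm, so linear stability theorems cannot be applied directly. Instead we show that a failure of \eqref{main} produces a probability measure, possibly singular, which satisfies a Brascamp--Lieb inequality of its own with constant $1$. Such a measure is nearly Gaussian in the sense of moments. Testing its inequality on quadratic polynomials then gives $\tr A\le S$.

We begin with the linear algebra. Write $P_j^\perp=I-P_j$.

\begin{lemma}\label{lem:normal}
Let $d\ge2$ and let $\dd\bB(x_0)$ be simple.
\begin{enumerate}
\item $\cL$ is positive semidefinite, and its kernel consists of the scalar matrices. The operator $\cL_3T=T-\sum_jq_jP_jT(P_j\cdot,P_j\cdot)$ is invertible on totally symmetric tensors.
\item Normal coordinates exist at $x_0$. Any choice of them extends to a smooth family of normal coordinates at the points $z$ near $x_0$.
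\item Each $W[e]$ is traceless. The function $\log\BL(\dd\bB(x))$ is smooth and vanishes at $0$. If $C_j$ is the cubic Taylor term of $B_j$, then its quadratic Taylor term is
\begin{equation}\label{BLexp}
-\sum_jq_j\Big(\tfrac12|Q_j(x,\cdot)|^2-|a_j[x]|^2+\dv C_j(x)\Big)+\tfrac14\ip{W[x]}{\cL^{-1}W[x]} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ip{U}{\cL U}=\sum_jq_j|P_j^\perp UP_j|^2$. If this vanishes then each eigenspace $V$ of $U$ is invariant under every $P_j$. Taking traces on $V$ gives $\dim V=\sum_jq_j\dim P_jV$, so $U$ is scalar by simplicity. Next, $\ip{T}{\cL_3T}\ge\sum_i\ip{T[e_i]}{\cL T[e_i]}$ for an orthonormal basis $(e_i)$. A totally symmetric $T$ with all $T[e]$ scalar is zero, since $d\ge2$.

(2) For traceless symmetric $U$, consider
\[
\Gamma(U,\bL)=\tfrac12\Big[\tr U-\sum_jq_j\log\det(L_je^UL_j^*)\Big].
\]
At $\bL=(P_j)$ this is $-\frac14\ip{U}{\cL U}+O(|U|^3)$. By the implicit function theorem, nearby data have a critical point $U(\bL)$ depending smoothly on $\bL$. With $\Sigma=e^{U(\bL)}$, criticality says that the maps $(L_j\Sigma L_j^*)^{-1/2}L_j\Sigma^{1/2}$ form a geometric datum, once the targets are embedded in $\R^d$ by the adjoints of these maps. This is the linear part of the normalization. It also shows that $\log\BL(\bL)=\Gamma(U(\bL),\bL)$.

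Composing $B_j$ with $b\mapsto b-\frac12Q_j(b,b)$ achieves the first condition in \eqref{normal}. Now substitute $x+\frac12T(x,x)$ for $x$, with $T$ totally symmetric, and restore the first condition in the same way. This adds $\cL_3T$ to $\bar Q=\sum_jq_jQ_j$. By (1), exactly one $T$ achieves the second condition. Each step is smooth in the base point, and changes nothing if the coordinates are already normal.

(3) Put $N_j=Q_j(x,\cdot)$, so that $\dd B_j(x)=P_j+N_j+\dd C_j(x)+O(|x|^3)$ and $N_jP_j+P_jN_j^*=2a_j[x]$. Polarizing the second condition in \eqref{normal} gives
\[
2\sum_jq_j\tr(N_jU)=-\ip{\bar Q[x]}{U}\quad\text{for symmetric }U.
\]
Since $\tr N_j=\tr a_j[x]$, the choice $U=I$ shows that $\tr W[x]=0$. The terms of degree two in $(x,U)$ in $\log\det(\dd B_je^U\dd B_j^*)$ are
\[
|N_j|^2+2\dv C_j+2\tr(N_jU)+\tfrac12\tr(P_jU^2)-\tfrac12\big|2a_j[x]+P_jUP_j\big|^2 .
\]
Hence the terms of degree two in $\Gamma(U,\dd\bB(x))$ are
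\[
-\sum_jq_j\Big(\tfrac12|N_j|^2-|a_j[x]|^2+\dv C_j\Big)+\tfrac12\ip{W[x]}{U}-\tfrac14\ip{U}{\cL U}.
\]
The terms of degree one do not involve $U$. So the critical point is $\cL^{-1}W[x]+O(|x|^2)$, and \eqref{BLexp} follows.
\end{proof}

The next two lemmas do not assume simplicity. For functions $\psi_j$ on the targets we write
\[
\Phi=\sum_jq_j\psi_j(B_jX),\qquad \mathbf m=\frac{\E[Xe^\Phi]}{\E e^\Phi}-\E X .
\]
The passage from mutual information to exponential moments in the following proof is modelled on the information-theoretic description of hypercontractivity; see \cite{N}.

\begin{lemma}\label{lem:limit}
Let $\Omega$ be a closed ball on which $\F$ is bounded above. If \eqref{main} fails on $\Omega$, then there is a nonconstant random vector $X$ in $\Omega$, not necessarily admissible, such that
\begin{equation}\label{star}
\log\E e^\Phi+\ip{A\mathbf m}{\mathbf m}\le\sum_jq_j\log\E e^{\psi_j(B_jX)}
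\end{equation}
for all continuous $\psi_j$. Consequently
\begin{equation}\label{var}
\Var\Phi+2\ip{A\Cov(X,\Phi)}{\Cov(X,\Phi)}\le\sum_jq_j\Var\psi_j(B_jX).
\end{equation}
\end{lemma}

\begin{proof}
Let $\J(X)=\F(X)-\tr(A\Cov X)$, and let $J\in(0,\infty)$ be its supremum. For admissible $X$ and any two-valued random variable $\omega$,
\begin{equation}\label{mix}
\F(X)=\E\,\F(X\mid\omega)+I(X;\omega)-\sum_jq_jI(B_jX;\omega).
\end{equation}

Let the $\psi_j$ be bounded and measurable, and put $g=e^\Phi/\E e^\Phi$. For small $\tau>0$ define $\omega\in\{0,1\}$ by $\Pr(\omega=1\mid X)=\tau g$. Then
\begin{align*}
I(X;\omega)&=\tau\big(\E[g\Phi]-\log\E e^\Phi\big)+O(\tau^2),\\
I(B_jX;\omega)&\ge\tau\big(\E[g\,\psi_j(B_jX)]-\log\E e^{\psi_j(B_jX)}\big),\\
\Cov X&=\E\Cov(X\mid\omega)+\tfrac{\tau}{1-\tau}\,\mathbf m\otimes\mathbf m .
\end{align*}
For the second line, discard the contribution of $\omega=0$ and apply the Gibbs principle to that of $\omega=1$. Since $\J(X\mid\omega)\le J$, \eqref{mix} gives
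\begin{equation}\label{approx}
\log\E e^\Phi+\ip{A\mathbf m}{\mathbf m}\le\sum_jq_j\log\E e^{\psi_j(B_jX)}+C\tau+\frac{J-\J(X)}{\tau}.
\end{equation}
Here $C$ and the permitted range of $\tau$ depend only on bounds for the $\psi_j$, for $A$ and for the diameter of $\Omega$.

Choose admissible $X_k$ with $\J(X_k)\to J$, converging in law to some $X$. Letting $k\to\infty$ and then $\tau\to0$ in \eqref{approx} gives \eqref{star}. Replacing $\psi_j$ by $s\psi_j$ and expanding at $s=0$ gives \eqref{var}.

Suppose that $X$ is a constant $x$. Apply \eqref{mix} to $X_k$, with $\omega$ indicating whether $X_k$ lies in the neighbourhood of $x$ given by \eqref{small}. This event has probability tending to $1$, so $I(X_k;\omega)\to0$ and $\limsup\F(X_k)\le\eps$. Since $\eps$ is arbitrary and $\Cov X_k\to0$, we get $J\le0$, a contradiction.
\end{proof}

The proof of the next lemma is in the spirit of Fernique's theorem.

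\begin{lemma}\label{lem:tails}
Let $L_j=\dd B_j(x_0)$, and suppose that $\sum_{j:L_jv\ne0}q_j>1$ for every $v\ne0$. Fix $A$. If $X$ lies in a sufficiently small ball about $x_0$ and satisfies \eqref{star}, then
\[
\E|X-\E X|^l\le C_l(\Var X)^{l/2}\quad\text{for all }l\ge1,
\]
with $C_l$ independent of $X$ and of the ball.
\end{lemma}

\begin{proof}
By compactness there are $c>0$ and $\vartheta>1$ such that, for every $v\ne0$, the indices with $|L_jv|\ge2c|v|$ have $\sum q_j\ge\vartheta$. In a small ball, $|B_jx-B_jz-L_j(x-z)|\le c|x-z|$ and $|\ip{A\mathbf m}{\mathbf m}|\le\log2$. Approximating indicators of open sets in \eqref{star}, we obtain for every set $\mathcal I$ of indices
\[
\Pr\big(|B_jX-B_jz|>cR\ \text{ for all }j\in\mathcal I\big)\le2\prod_{j\in\mathcal I}\Pr\big(|B_jX-B_jz|>cR\big)^{q_j}.
\]
Put $\pi(R)=\Pr(|X-z|>R)$. Sum over the sets $\mathcal I$ of weight at least $\vartheta$, and use that the $B_j$ are Lipschitz. This gives, for a constant $C>1$,
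\begin{equation}\label{recur}
\pi(CR)\le2^{m+1}\pi(R)^\vartheta .
\end{equation}
Define $\eta$ by $2^{m+1}\eta^{\vartheta-1}=\frac12$. If $\pi(R_0)\le\eta$, iteration gives $\pi(C^iR_0)\le2^{-\vartheta^i/(\vartheta-1)}$ for all $i\ge0$. By Chebyshev's inequality we may take $z=\E X$ and $R_0^2=\Var X/\eta$, and the lemma follows.
\end{proof}

The linear rigidity that we need is the following.

\begin{lemma}\label{lem:gauss}
Let $(P_j)$ be geometric and simple, with $d\ge2$. Suppose that a random vector $x$ satisfies \eqref{star}, with $A=0$ and $B_j=P_j$, for all bounded continuous $\psi_j$. Then $x$ is constant or is Gaussian with scalar covariance.
\end{lemma}

\begin{proof}
The hypothesis extends to continuous $\psi_j$ that are bounded above. For $y\in\R^d$ and $y_j\in H_j$ put
\[
\Lambda(y)=\log\E e^{\ip yx-|x|^2/2},\qquad\Lambda_j(y_j)=\log\E e^{\ip{y_j}x-|P_jx|^2/2}.
\]
Then $\Lambda(\sum_jq_jy_j)\le\sum_jq_j\Lambda_j(y_j)$. The functions $e^\Lambda$ and $e^{\Lambda_j}$ have integral $1$ against the standard Gaussian measures. By the geometric Brascamp--Lieb inequality, $\exp\sum_jq_j\Lambda_j(P_jy)$ has Gaussian integral at most $1$. So equality holds whenever $y_j=P_jy$ for all $j$.

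Differentiating in $y_j$ at such a point gives $P_j\nabla\Lambda(y)=\nabla\Lambda_j(P_jy)$, whence $P_j\nabla^2\Lambda\,P_j^\perp=0$. By Lemma \ref{lem:normal}(1) and its proof, $\nabla^2\Lambda$ is scalar everywhere and $\nabla^3\Lambda=0$. Thus the law of $x$, weighted by $e^{-|x|^2/2}$, is a multiple of a point mass or of an isotropic Gaussian. The conclusion follows.
\end{proof}

We shall also use the following identity, valid for any geometric datum. If the $b_j$ are random vectors in $H_j$ and $\bar b=\sum_jq_jb_j$, then expanding the squares gives
\begin{equation}\label{trace}
\sum_jq_j\Var b_j-\Var\bar b=\sum_jq_j\Var(b_j-P_j\bar b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{main} fails on balls about $0$ of radii $\delta\to0$. We show that $\tr A\le S$. All limits are taken along a sequence of such radii, which we omit from the notation.

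Let $X$ be given by Lemma \ref{lem:limit}. Put $z=\E X$ and $r^2=\Var X/d>0$. Let $rx$ and $rb_j$ be the expressions of $X$ and $B_jX$ in the normal coordinates at $z$ from Lemma \ref{lem:normal}(2). We write $P_j,Q_j,a_j,W$ for the tensors at $z$; they converge to those at $0$. Then
\[
b_j=P_jx+\tfrac r2Q_j(x,x)+O(r^2|x|^3),\qquad|x|\le C\delta/r,\qquad\E x=O(r).
\]
By Lemma \ref{lem:tails} all moments of $x$ are bounded, and $x-(X-z)/r\to0$ in $L^2$. Since $|\mathbf m|\le2\delta$, every limit in law of $x$ satisfies the hypothesis of Lemma \ref{lem:gauss}. It has mean $0$ and variance $d$. Hence \textit{all moments of $x$ converge to those of a standard Gaussian.}

\medskip
\textit{Step 1: the third cumulant $T$ of $x$ is $o(r)$.} For a unit vector $e$ let
\[
V(s)=\sum_jq_j\log\E e^{s\ip e{b_j}}-\log\E e^{s\ip e{\bar b}} .
\]
Fix $R>0$ and consider $|s|\le Rr$. The exponents are then $O(R\delta)$, so they tend to zero uniformly. It follows that $|\mathbf m|\le Cr|s|$, and \eqref{star} gives $V(s)\ge-Cr^2s^2$. Also $V^{(4)}(s)\to0$ uniformly, because it is a combination of fourth cumulants of laws whose moments converge to Gaussian moments.

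We have $V(0)=V'(0)=0$. As a function of $e$, $V''(0)$ is a quadratic form bounded below by $-Cr^2$. Its trace is $O(r^2)$, by \eqref{trace}. So $|V''(0)|\le Cr^2$. Taylor's formula at $s=\pm Rr$ now yields $\limsup|V'''(0)|/r\le C/R$. As $R$ is arbitrary, $V'''(0)=o(r)$.

If $\chi$ is a bounded family of symmetric bilinear forms, the third cumulant of $\ip vx+\frac r2\chi(x,x)+O(r^2|x|^3)$ is $T(v,v,v)+3r\chi(v,v)+o(r)$, by convergence of moments. For $\ip e{b_j}$ we have $v=P_je$ and $\chi=Q_j[e]$. For $\ip e{\bar b}$ we have $v=e$ and $\chi=\bar Q[e]$. In both cases $\chi(v,v)=0$, by \eqref{normal}. Therefore
\[
V'''(0)=-(\cL_3T)(e,e,e)+o(r),
\]
and Lemma \ref{lem:normal}(1) gives $T=o(r)$.

\medskip
\textit{Step 2: quadratic test functions.} Put
\[
G=\cL^{-1}W,\qquad c_j[e]=2a_j[e]+P_jG[e]P_j,\qquad\Psi_j=b_j+\tfrac r2c_j(b_j,b_j).
\]
Each $\Psi_j$ is an $\R^d$-valued function of $B_jX$. Apply \eqref{var} with $\psi_j=\ip e{\Psi_j}$, and sum over $e$ in an orthonormal basis. Since $\Cov(X,\Phi)=re+o(r)$, we get
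\begin{equation}\label{test}
2r^2\tr A+o(r^2)\le\sum_jq_j\Var\Psi_j-\Var\Big(\sum_jq_j\Psi_j\Big).
\end{equation}

Write $\Psi_j=P_jx+\xi_j$. Then $\xi_j=\frac r2(Q_j+c_j)(x,x)+O(r^2)$ in $L^2$, and the right side of \eqref{test} equals
\begin{equation}\label{three}
-2\sum_jq_j\tr\Cov(P_j^\perp x,\xi_j)+\sum_jq_j\Var\xi_j-\Var\Big(\sum_jq_j\xi_j\Big).
\end{equation}
Since $b_j\in H_j$, only the term $\frac r2c_j(b_j,b_j)$ contributes to the covariance, and
\[
c_j(b_j,b_j)=c_j(P_jx,P_jx)+r\,c_j\big(P_jx,Q_j(x,x)\big)+O(r^2)\quad\text{in }L^2.
\]
The covariance of $P_j^\perp x$ with the first term is $O(|T|)+O(|\E x|\,|\Cov(P_j^\perp x,P_jx)|)$, which is $o(r)$. For the second term we may use Gaussian moments. Only the mixed part $2Q_j(P_jx,P_j^\perp x)$ of $Q_j(x,x)$ contributes, and $a_j[e]=0$ for $e\in H_j$. The trace of this covariance is therefore $2r\ip{c_j}{a_j}+o(r)$.

A quadratic map $\chi(x,x)$ of a standard Gaussian has variance $2|\chi|^2$. Hence \eqref{three} equals
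\begin{equation}\label{bracket}
\frac{r^2}2\Big[\sum_jq_j\big(|Q_j+c_j|^2-4\ip{c_j}{a_j}\big)-\Big|\sum_jq_j(Q_j+c_j)\Big|^2\Big]+o(r^2).
\end{equation}
By \eqref{normal}, $Q_j$ is orthogonal to $c_j$. Moreover $\sum_jq_j(Q_j+c_j)=W+G-\cL G=G$. So the bracket is
\[
\sum_jq_j\big(|Q_j|^2-4|a_j|^2+|c_j-2a_j|^2\big)-|G|^2=\sum_jq_j\big(|Q_j|^2-4|a_j|^2\big)-\ip G{\cL G},
\]
which tends to $4S$. Comparing \eqref{test} with \eqref{bracket} gives $\tr A\le S$. This proves the first assertion.

\medskip
\textit{Step 3: sharpness.} Let $x$ be a standard Gaussian conditioned on $|x|\le C_0\sqrt{\log(1/r)}$. For large $C_0$, the conditioning changes the entropy, and the finitely many moments used below, by $O(r^3)$. Put $X_r=rx$ and $b_j=B_j(X_r)/r$. Gaussian integration by parts gives
\[
\Var b_j=d_j+r^2\big(\tfrac12|Q_j|^2+2\,\E\dv C_j(x)\big)+o(r^2).
\]
By the Gibbs principle, $h(b_j)\le\frac{d_j}2\log2\pi+\frac12\Var b_j$. Since $\sum_jq_jd_j=d$, it follows that
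\[
h(X_r)-\sum_jq_jh(B_jX_r)\ge-r^2\sum_jq_j\big(\tfrac14|Q_j|^2+\E\dv C_j(x)\big)+o(r^2).
\]
As $\E x=0$, the term $\E\log\BL(\dd\bB(X_r))$ is $r^2$ times the expectation of \eqref{BLexp}, up to $o(r^2)$. The terms in $C_j$ cancel, leaving
\begin{equation}\label{lower}
\F(X_r)\ge Sr^2+o(r^2).
\end{equation}
Since $\tr(A\Cov X_r)=r^2\tr A+o(r^2)$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The test vectors $X_r$ may be centred at any point $z$ near $x_0$. By \eqref{dual} and \eqref{lower}, $\log C(w,\Omega)\ge u(z)$ for every such $z$ interior to $\Omega$. Centring at $x_0$ gives
\[
\log C(w,\Omega)\ge u(x_0)+\big(S+\tfrac12\Delta u(x_0)\big)r^2+o(r^2).
\]
This proves (2), and the lower bound in (1).

For the upper bound take $A=-\frac12\nabla^2u(x_0)-\eps I$, with $\eps>0$ so small that $\tr A>S$. On a small ball, Taylor expansion about $\E X$ gives
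\[
\E u(X)\le u(\E X)-\tr(A\Cov X)\le u(x_0)-\tr(A\Cov X).
\]
Now apply \eqref{main} and \eqref{dual}.
\end{proof}

\section{Remarks and examples}

\begin{remark}
The Gaussian extremizer of a simple datum is unique up to scaling \cite{BCCT}, so $\bB$ determines a conformal structure near $x_0$. Theorem \ref{thm:main} characterizes $S$ in terms of $\F$ and a choice of scale. In particular the sign of $S$ does not depend on the normal coordinates.
\end{remark}

\begin{remark}\label{rem:example}
Identify $\R^2$ with $\mathbb C$, let $u_1,\dots,u_5$ be the fifth roots of unity, and let $p_j=5/2$. With $s_j=\ip{u_j}x$ and $n_j=\ip{iu_j}x$, put
\[
B_j(x)=\big(s_j+\alpha s_jn_j+\tfrac12\beta n_j^2+\gamma s_j^3\big)u_j .
\]
The linear part is geometric and simple. A tensor of order one or three that is invariant under rotation by $2\pi/5$ vanishes. Hence the coordinates are normal, $W=0$, and $0$ is a critical point of $\BL(\dd\bB)$. Its Hessian there is scalar, by the same symmetry. Since $|Q_j|^2=2\alpha^2+\beta^2$ and $|a_j|^2=\alpha^2$, we find
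\[
S=\tfrac12\beta^2-\alpha^2,\qquad\tfrac12\Delta\log\BL(\dd\bB)(0)=-\beta^2-6\gamma .
\]
Take $\alpha=0$ and $\beta=1$. If $\gamma=0$ then \eqref{NBL} holds near $0$ with $\eps=0$. If $\gamma=-\frac18$ it holds with $\eps=0$ on no neighbourhood of $0$, although $\BL(\dd\bB(x))$ has a strict local maximum there. Thus the nonlinear constant can exceed the constants of all the linearizations, however small the domain.
\end{remark}

\begin{remark}
For the invariant weight and the ball of radius $\delta$, Theorem \ref{thm:main} gives $C(w,\Omega)\le1+C\delta^2$. If $S>0$ then \eqref{lower} gives $C(w,\Omega)\ge1+c\delta^2/\log(1/\delta)$, so the exponent $2$ is best possible.
\end{remark}

\begin{remark}
The lemmas above also give a weak form of Gaussian-stability for nonlinear data.
\end{remark}

\begin{proposition}
In the setting of Theorem \ref{thm:main}, let $X_k$ be admissible, with supports shrinking to $x_0$ and $\F(X_k)\to0$. Then there are $z_k\in\R^d$ and $r_k>0$ such that $(X_k-z_k)/r_k$ converges in law to a nondegenerate isotropic Gaussian.
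\end{proposition}

\begin{proof}
Let $\eta$ be as in the proof of Lemma \ref{lem:tails}. Let $z_k$ and $r_k$ be the centre and radius of a smallest closed ball containing $X_k$ with probability at least $1-\eta$. By \eqref{small} and \eqref{approx}, $X_k$ satisfies \eqref{star} with $A=0$ up to an error $o(1)$, uniformly over measurable $\psi_j$ with a fixed bound. Hence $\pi(R)=\limsup_k\Pr(|X_k-z_k|>Rr_k)$ satisfies \eqref{recur}, and the rescaled laws are tight.

Lemma \ref{lem:gauss} applies to every limit point. Such a limit gives mass at least $1-\eta$ to the closed unit ball, and at most $1-\eta$ to every open ball of smaller radius. These properties single out one centred nondegenerate Gaussian.
\end{proof}

\section{Geodesic interpolation; proof of Theorem \ref{thm:ricci}}

We work in Riemannian normal coordinates about a point, in the closed ball $\Omega$ of small radius $\delta$. Means and variances refer to these coordinates. Let $\mathcal G(t,s)=\min(s,t)(1-\max(s,t))$ be the Green function of $[0,1]$, so that $\mathcal G(t,s)\le t(1-t)$.

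The Christoffel symbols and the velocity of $z_t(x,y)$ are $O(\delta)$. Integrating the geodesic equation against $\mathcal G$ therefore gives
\begin{equation}\label{geo}
z_t(x,y)=(1-t)x+ty+t(1-t)\rho_t(x,y),
\end{equation}
where $\rho_t(x,y)=O((|x|+|y|)^3)$. The function $\rho$ is smooth on $[0,1]\times\Omega\times\Omega$. Hence its first derivatives in $(x,y)$ are $O(\delta^2)$ and its second derivatives are $O(\delta)$, uniformly in $t$. In particular $z_t$ is injective in each variable for $0<t<1$.

Let $J_1$ and $J_2$ be the Riemannian Jacobians of $z_t$ in $x$ and in $y$, and let $v=\exp_x^{-1}y$. In a parallel frame, a Jacobi field with $\mathsf J(1)=0$ satisfies
\[
\mathsf J(t)=(1-t)\mathsf J(0)+\int_0^1\mathcal G(t,s)\,R(\mathsf J(s),\dot z_s)\dot z_s\,\dd s ,
\]
and $\int_0^1\mathcal G(t,s)(1-s)\,\dd s=(1-t)t(2-t)/6$. Together with the symmetric computation this gives, uniformly in $t$,
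\begin{equation}\label{jac}
\begin{aligned}
\log J_1&=n\log(1-t)+\tfrac16t(2-t)\big(\Ric(v,v)+O(|v|^3)\big),\\
\log J_2&=n\log t+\tfrac16(1-t^2)\big(\Ric(v,v)+O(|v|^3)\big).
\end{aligned}
\end{equation}
For $\bB(x,y)=(x,y,z_t(x,y))$ and $\sum_jq_j=2$, the sharp Young inequality gives
\begin{equation}\label{BLY}
\BL(\dd\bB)=(\bA_{p_1}\bA_{p_2}\bA_{p_3})^nJ_1^{-1/p_1'}J_2^{-1/p_2'},
\end{equation}
with respect to Riemannian volume.

The Ricci terms in \eqref{jac} have size $\E\dist(X,Y)^2$. The next two lemmas show that all other effects of the nonlinearity are smaller.

\begin{lemma}\label{lem:young}
Fix $t$, the exponents, and $\kappa>0$. If $\delta$ is small then $\F(X,Y)\le\kappa\Var(X-Y)$ for every admissible pair $(X,Y)$ in $\Omega\times\Omega$, independent or not.
\end{lemma}

\begin{proof}
Suppose not. Apply Lemma \ref{lem:limit} on balls in $\R^{2n}$ of radii $\delta\to0$, with $A$ the quadratic form $\kappa|x-y|^2$. We obtain nonconstant pairs $(X,Y)$ satisfying \eqref{star} and \eqref{var}. Put $r^2=\Var X+\Var Y$ and $(\xi_1,\xi_2)=(X-\E X,Y-\E Y)/r$.

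At most one of the maps $x$, $y$, $(1-t)x+ty$ vanishes on a given nonzero vector, and $q_i+q_j>1$ for $i\ne j$. So Lemma \ref{lem:tails} applies, and we may assume that $(\xi_1,\xi_2)$ converges in law and in moments.

The linearization of $\bB$ at the mean is taken to a fixed geometric datum by linear changes of variables, which may be chosen to converge to invertible maps. Let $\xi$ be $(\xi_1,\xi_2)$ in the new variables. By \eqref{geo}, the rescaled images are $b_j=P_j\xi+O(\delta r|\xi|^2)$. Apply \eqref{var} to the components of the $b_j$, sum, and use \eqref{trace}:
\[
2\kappa r^2\big|\Cov(\xi_1-\xi_2,\bar b)\big|^2\le C\delta^2r^2 .
\]
Since $\bar b-\xi\to0$ in $L^2$, in the limit $\xi_1=\xi_2$, and this vector is nonconstant. Choose $e$ such that $\Var\ip e{\xi_1}$ has a positive limit, and apply \eqref{var} with $\psi_j=\ip e\cdot/r$ for all three $j$. After centring, each $\psi_j(B_j(X,Y))$ differs from $\ip e{\xi_1}$ by $o(1)$ in $L^2$. As $A\ge0$, we obtain $(\sum_jq_j)^2\le\sum_jq_j$, that is, $4\le2$.
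\end{proof}

The entropy power inequality is a limiting case of Young's, but the radius in Lemma \ref{lem:young} depends on the exponents, so we argue separately. For $0<\theta<1$ let $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. For independent admissible $X,Y$ put $Z=z_t(X,Y)$ and
\[
\cE(X,Y)=\theta\big(h(X)+\E\log J_1\big)+(1-\theta)\big(h(Y)+\E\log J_2\big)+\tfrac n2H(\theta)-h(Z).
\]
Write $\sigma_X^2=\Var X$ and $\sigma_Y^2=\Var Y$.

\begin{lemma}\label{lem:epi}
There are $C_0,\delta_0>0$, independent of $t$ and $\theta$, such that for $\delta\le\delta_0$
\[
\cE(X,Y)\le C_0\delta^2\,t(1-t)\,\sigma_X\sigma_Y
\]
for all independent admissible $X,Y$ in $\Omega$.
\end{lemma}

\begin{proof}
We have $h(Z)\ge h(Z\mid Y)=h(X)+\E\log J_1$, and likewise with $X$ and $Y$ exchanged. So $\cE\le\frac n2\log2$. Next take $(q_1,q_2,q_3)=(1-\theta s,\,1-(1-\theta)s,\,s)$. By \eqref{BLY},
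\[
\cE=s^{-1}\F+\tfrac n2H(\theta)+\tfrac ns\log(\bA_{p_1}\bA_{p_2}\bA_{p_3}).
\]
Since $2\log\bA_{1/q}=(1-q)\log(1-q)-q\log q$, the sum of the last two terms tends to $0$ with $s$. Choosing $s$ small and then using \eqref{small}, we see that for each $\eps>0$ each point of $\Omega\times\Omega$ has a neighbourhood on which $\cE\le\eps$.

Put $\kappa=C_0\delta^2$, and suppose that $\cE-\kappa t(1-t)\sigma_X\sigma_Y$ has positive supremum. Let $(X_k,Y_k)$ be a maximizing sequence converging in law to an independent pair $(X,Y)$. Then $X$ and $Y$ are not both constant. This follows as in Lemma \ref{lem:limit}, on conditioning $X_k$ and $Y_k$ separately, which preserves independence. By symmetry we may assume that
\[
a:=(1-t)\sigma_X\ge b:=t\sigma_Y,\qquad a>0 .
\]

Let $\varphi$ and $\zeta$ be continuous. For small $s$, define a uniform sign $\omega$, with $(X_k,\omega)$ independent of $Y_k$, by $\E[\omega\mid X_k]=s(\varphi(X_k)-\E\varphi(X_k))$. Then
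\[
\cE(X_k,Y_k)=\E\,\cE(X_k,Y_k\mid\omega)+\theta I(X_k;\omega)-I(Z_k;\omega).
\]
Abbreviating $\varphi=\varphi(X_k)$ and $\zeta=\zeta(Z_k)$, we have
\begin{align*}
I(X_k;\omega)&=\tfrac12s^2\Var\varphi+O(s^4),\\
I(Z_k;\omega)&\ge\tfrac12\E\big(\E[\omega\mid Z_k]^2\big)\ge\tfrac12s^2\Cov(\varphi,\zeta)^2/\Var\zeta,\\
\sigma_{X_k}-\E\,\sigma_{X_k\mid\omega}&\ge\tfrac12s^2|\Cov(\varphi,X_k)|^2/\sigma_{X_k}.
\end{align*}
The second line uses the Pinsker and Cauchy--Schwarz inequalities, and the third uses concavity of the square root. The conditioned pairs are competitors for the supremum. Letting $k\to\infty$ and then $s\to0$, we obtain
\begin{equation}\label{cX}
\Corr(\varphi(X),\zeta(Z))^2\le\theta-\kappa ab\,\frac{|\Cov(\varphi(X),X)|^2}{\sigma_X^2\Var\varphi(X)}
\end{equation}
whenever $\varphi(X)$ and $\zeta(Z)$ are nonconstant. The same argument for $Y$, with the last term discarded, gives
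\begin{equation}\label{cY}
\Corr(\psi(Y),\zeta(Z))^2\le1-\theta ,
\end{equation}
where the correlation is read as $0$ if $\psi(Y)$ is constant. These are bounds on maximal correlations; compare \cite{DKS}.

Choose a unit vector $e$ with $\Var\ip eX\ge\sigma_X^2/n$, and take
\[
\zeta=\ip eZ,\qquad\varphi=\ip e{z_t(X,\E Y)},\qquad\psi=\ip e{z_t(\E X,Y)} .
\]
By \eqref{geo}, $\varphi-(1-t)\ip eX$ has standard deviation at most $C\delta^2a$. So for small $\delta$ we have $\Var\varphi\ge a^2/(2n)$, and the fraction in \eqref{cX} is at least $1/(2n)$. The bound on the mixed derivatives of $\rho_t$ gives
\[
\big|\zeta-\varphi-\psi+\ip e{z_t(\E X,\E Y)}\big|\le C\delta\,t(1-t)\,|X-\E X|\,|Y-\E Y| .
\]
By independence, $\Var(\zeta-\varphi-\psi)\le C^2\delta^2a^2b^2$. In particular $\Var\zeta\ge a^2/(4n)$ for small $\delta$. Since $\varphi$ and $\psi$ are uncorrelated, orthogonal projection onto their span gives
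\[
\Corr(\varphi,\zeta)^2+\Corr(\psi,\zeta)^2\ge1-\frac{\Var(\zeta-\varphi-\psi)}{\Var\zeta}\ge1-4nC^2\delta^2b^2 .
\]
If $b=0$ this contradicts \eqref{cX}, because $\theta<1$. If $b>0$, adding \eqref{cX} and \eqref{cY} gives $\kappa ab\le8n^2C^2\delta^2b^2$. As $a\ge b$, this is impossible when $C_0>8n^2C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Assume (1), and let $k<k'<K$. For small $\delta$, the quantities $\Ric(v,v)+O(|v|^3)$ in \eqref{jac} are at least $k'|v|^2$, and $|x-y|^2\le2\dist(x,y)^2$ on $\Omega$.

For independent $X,Y$ we then have $\sigma_X\sigma_Y\le\frac12\E|X-Y|^2\le D$. Both $t(2-t)$ and $1-t^2$ are at least $t(1-t)$. So if $6C_0\delta^2\le k'-k$, Lemma \ref{lem:epi} and \eqref{jac} give
\[
\log N(Z)\ge\theta\log N_1+(1-\theta)\log N_2+H(\theta)\qquad(0<\theta<1),
\]
where $N_1$ and $N_2$ are the two terms on the right of \eqref{EPI}. The choice $\theta=N_1/(N_1+N_2)$ proves (2).

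For (3), let $\mathcal Y$ be the constant in \eqref{Young} and let $w=e^{\lambda k\dist(x,y)^2}$. By \eqref{jac} and \eqref{BLY},
\[
\log\big(w\BL(\dd\bB)\big)\le\log\mathcal Y-\lambda(k'-k)\dist(x,y)^2 .
\]
Lemma \ref{lem:young} with $\kappa=\lambda(k'-k)/2$, together with \eqref{dual}, gives \eqref{Young}.

Conversely, assume (2), and fix distinct interior points $x,y$ of the given neighbourhood. Let $X$ and $Y$ be uniform on small balls about $x$ and $y$. As the second radius tends to $0$, the densities of $Z$ stay bounded and converge almost everywhere. Hence $h(Z)\to h(X)+\E\log J_1(X,y)$. Now let the first radius tend to $0$ in \eqref{EPI}, to obtain
\[
\log J_1(x,y)\ge n\log(1-t)+\tfrac16t(2-t)k\dist(x,y)^2 .
\]
Letting $y\to x$ in \eqref{jac} gives $\Ric\ge k$ at $x$. This holds for every $k<K$, so (1) follows.

Finally, assume \eqref{Young} for some $t$ and some exponents. Test it on dilates of continuous compactly supported functions concentrating at $x$, $y$ and $z_t(x,y)$. This gives $w(x,y)\BL(\dd\bB(x,y))\le\mathcal Y$. By \eqref{jac} and \eqref{BLY} we again have $\Ric\ge k$ at $x$, and (1) follows.
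\end{proof}

\end{document}
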